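\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Finiteness of $s$-extremal unimodular lattices\\ and self-dual codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there are only finitely many $s$-extremal unimodular lattices
besides the cubic ones. This was known for lattices of even minimum, and we
settle the remaining case of odd minimum. The result follows from a linear
improvement of Gaborit's inequality between the minimum of a unimodular lattice
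and that of its shadow. We obtain the same two statements for binary self-dual
codes. All our bounds are explicit.
\end{abstract}

\section{Introduction}

\subsection{The minimum and the shadow of a unimodular lattice}

Let $L$ be a positive definite unimodular integral lattice of rank $n\geq 1$.
Write $\mu$ for the least norm $x\cdot x$ of a nonzero vector of $L$, and
$\sigma$ for the least norm of a characteristic vector (see
Sect.~\ref{subsect:notation}). Elkies showed in \cite{elkies1} that
$\sigma\leq n$, with equality only for $\Z^n$. More generally, a large minimum
forces a short characteristic vector. By Gaborit \cite{gaborit}, we have
\begin{equation}\label{eq:gaborit}
\sigma+8\mu\leq n+8
\end{equation}
unless $(n,\mu)=(23,3)$, which is the case of the shorter Leech lattice
${\rm O}_{23}$. When \eqref{eq:gaborit} is an equality, $L$ is called
{\it $s$-extremal}. Examples are the odd Leech lattice and
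${\rm O}_{23}\perp{\rm O}_{23}$. We allow $L$ to be even, so that ${\rm E}_8$
and the Leech lattice are $s$-extremal as well.

Mallows, Odlyzko and Sloane \cite{mos} proved that extremal even unimodular
lattices are finite in number, and the same question arises for $s$-extremal
lattices with $\mu\geq 2$. Table~\ref{tab:known} lists the bounds on their rank
that we know from the literature.

\begin{table}[h]
\centering\small
\begin{tabular}{c|c|c|c|c}
$\mu$ & $2$ & $3$ & even & odd, $\geq 5$\\
\hline
bound & $n\leq 22$ & $n\leq 46$ & $n<12\mu$ & none\\
reference & \cite{elkies2} & \cite{nebevenkov} & \cite{gaborit} &
\end{tabular}
\caption{Earlier bounds on the rank of an $s$-extremal lattice.}
\label{tab:known}
\end{table}

Gaborit deduced from his bound that only finitely many $s$-extremal lattices
have an even minimum. Nebe and Schindelar \cite{nebeschindelar} extended this to
strongly modular lattices. Both arguments use the fact that, for $\mu$ even and
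$n$ large, the theta series predicts a negative number of minimal vectors. For
$\mu$ odd the predicted number is positive, and this case was left open. We
settle it as follows.

\begin{thmintro}\label{thm:finite}
Up to isometry, there are only finitely many $s$-extremal unimodular lattices
with $\mu\geq 2$. Each of them satisfies $n<24\mu$ and $\mu\leq 80\,000$.
\end{thmintro}

The bound on $\mu$ is a special case of the next statement, which applies to
arbitrary unimodular lattices. It shows that the coefficient of $\mu$ in
\eqref{eq:gaborit} is not asymptotically optimal.

\begin{thmintro}\label{thm:gap}
Every unimodular lattice with $(n,\mu)\neq(23,3)$ satisfies
\[
\sigma+(8+10^{-4})\,\mu\;\leq\; n+16.
\]
\end{thmintro}

The theta series of $L$ and of its shadow are both expressed by a single
polynomial $P$ of degree $(n-\sigma)/8$. The first $\mu$ coefficients of $P$
depend only on $n$, so a counterexample to Theorem~\ref{thm:gap} would leave
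very few of them free. We exclude this by three arguments, according to the
size of $n/\mu$.

When $n/\mu$ is somewhat less than $24$, the positivity of the shadow forces
two consecutive known coefficients of $P$ to have a large ratio, whereas a
direct estimate shows that this ratio is at most $131$
(Sect.~\ref{sect:small}). This argument stops working near $n=24\mu$. Just
below that value, however, the vanishing of the high coefficients of $P$ begins
to require more short vectors than an integral lattice can contain
(Sect.~\ref{subsect:short}). The two ranges overlap, though only narrowly.
Finally, when $n/\mu$ is very large, $L$ would have more short characteristic
vectors than there are classes available for them modulo $4L$
(Sect.~\ref{subsect:mod2}).

\subsection{Self-dual codes}

Let $C$ be a binary self-dual code of length $n$ and minimum weight $d$, and
let $s$ be the minimum weight of its shadow. We call $(n,d)$ {\it special} if
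it has the form $(24m+22,\,4m+6)$. For all other parameters, Bachoc and Gaborit
\cite{bachocgaborit} proved $s+2d\leq n/2+4$, and $C$ is called
{\it $s$-extremal} if equality holds. The length of such a code was bounded in
terms of $d$ by Gaborit \cite{gaborit} for $d\equiv 0\bmod 4$, and by Han and
Kim \cite{hankim} for $d\equiv 2\bmod 4$ and $d>6$. In Sect.~\ref{sect:codes}
we bound $d$ itself.

\begin{thmintro}\label{thm:codes}
If $(n,d)$ is not special, then
\[
s+\Bigl(2+\frac{1}{625}\Bigr)d\;\leq\;\frac n2+8 .
\]
If moreover $C$ is $s$-extremal and $d\geq 4$, then $d\leq 2500$ and
$n\leq 14d+76$. In particular, there are only finitely many such codes.
\end{thmintro}

Codes with special parameters are also finite in number. Indeed, they come from
extremal doubly-even codes of length $n+2$ by \cite{rainsshadow}, to which
\cite{mos} applies.

\subsection{Related work and perspectives}

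Several of our tools are classical. The comparison of two consecutive
coefficients given by Lagrange's formula goes back to \cite{mos}. Rains
\cite{rainsasymp} refined it to gain a linear term in the upper bounds for
$\mu$ and $d$, and Sect.~\ref{sect:small} is in the same spirit. The positivity
assertion of Proposition~\ref{prop:ratio} is the kind of sign computation made
in \cite{rainssloane,gaborit}. Lemma~\ref{lem:absolute} is the absolute bound
of Delsarte, Goethals and Seidel \cite{dgs}, with Koornwinder's proof
\cite{koornwinder}; Regev and Stephens-Davidowitz \cite{rsd} applied that bound
to the shells of integral lattices. Lemma~\ref{lem:mod2} extends a count of
shortest characteristic vectors used by Gaulter \cite{gaulter}.

We have chosen constants that can be checked by hand, and we do not expect them
to be optimal. We do not classify the $s$-extremal lattices. Nor do we treat
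the strongly modular lattices of level $>1$ and odd minimum, for which the
ranges covered by our arguments no longer appear to overlap.

\section{Preliminaries on power series and theta series}

\subsection{Notation}\label{subsect:notation}

A vector $\xi\in L$ is {\it characteristic} if
$\xi\cdot x\equiv x\cdot x\bmod 2$ for all $x\in L$. These vectors form a coset
of $2L$, and their norms are $\equiv n\bmod 8$. The {\it shadow} $S$ of $L$ is
the set of their halves. If $L$ is even, then $S=L$ and $\sigma=0$. We set
\[
j=\mu-1,\qquad k=\frac{n-\sigma}{8},\qquad \delta=k-j+1 .
\]
Thus $8\delta=n+16-\sigma-8\mu$. The lattice $L$ is $s$-extremal if and only if
$\delta=1$, and Theorem~\ref{thm:gap} asserts that $\mu\leq 80\,000\,\delta$.
We let $r_i$ be the number of vectors of $L$ of norm $i$, and $s_h$ the number
of characteristic vectors of norm $\sigma+8h$.

The coefficient of $q^m$ in a series $A$ is denoted $[q^m]A$. For a power
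series it is zero if $m<0$. We write $A\succeq A'$ if $A-A'$ has nonnegative
coefficients, and we put
\[
B(a,m)=[q^m](1-q)^{-a}=\binom{a+m-1}{m}.
\]
The following four series, all $\succeq 0$, will be used throughout:
\begin{gather*}
E=\prod_{m\geq1}(1-q^{2m})^{-1},\qquad
O=\prod_{m\geq1}(1-q^{2m-1})^{-1}=\prod_{m\geq 1}(1+q^m),\qquad X=q\,O^{24},\\
D=\frac qX\frac{dX}{dq}=1+24\sum_{m\ {\rm odd}}\frac{mq^m}{1-q^m}
=1+24q+24q^2+96q^3+\cdots.
\end{gather*}

\subsection{Two elementary estimates}

\begin{lemma}\label{lem:growth}
Let $H=\sum h_mq^m$ be a power series of the form $(1-q^\nu)^{-c}\,W$, with
$\nu\geq1$ an integer, $c>0$ and $W\succeq0$.
\begin{itemize}
\item[(i)] We have $h_{m-\nu}\leq\frac{m}{\nu c}\,h_m$ for all $m\geq0$.
\item[(ii)] If $\nu=1$, $A\succeq0$ is a power series and $0\leq m\leq M$, then
$[q^m](AH)\leq A(M/c)\,h_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating the product gives $q\frac{dH}{dq}\succeq\nu c\,q^\nu H$, which
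is (i). For $\nu=1$, iterating (i) gives $h_{m-r}\leq(M/c)^rh_m$ for all
$r\geq 0$, hence (ii).
\end{proof}

\begin{lemma}\label{lem:num}
Set $\rho=24^{-1/2}$.
\begin{itemize}
\item[(i)] We have $O(\rho)<\exp(0.24)$ and $D(\rho)<8$.
\item[(ii)] The even part and the odd part of $DX$ are both $<262$ at $\rho$.
\item[(iii)] We have $X(1/8)<3.25$, and $4096\,X(t)\leq4105\,t$ for
$0\leq t\leq1/15000$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\leq t<1$ we have
\[
\log O(t)\leq\log(1+t)+\frac{t^2}{1-t},\qquad
\frac{D(t)-1}{24}\leq\frac{t}{1-t}+\frac{t^3(3-t^2)}{(1-t^3)(1-t^2)^2}.
\]
At $t=0.205>\rho$, the right-hand sides are less than $0.24$ and $0.29$. This
proves (i), and shows $D(\rho)X(\rho)<8\cdot0.205\cdot318<522$. As
$0<O(-\rho)<1$, we also have $|D(-\rho)X(-\rho)|<2$, and (ii) follows. The
first displayed bound gives $O(1/8)^{24}<26$ and $O(1/15000)^{24}<1.002$, hence
(iii).
\end{proof}

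\subsection{The polynomial attached to a unimodular lattice}

Set $\theta_L=\sum_{x\in L}q^{x\cdot x}$ and define $\theta_S$ in the same way.
We use the Jacobi series
\[
\theta_2=\sum_{m\in\Z}q^{(m+1/2)^2},\qquad\theta_3=\sum_{m\in\Z}q^{m^2},\qquad
\theta_4(q)=\theta_3(-q),
\]
as well as $\Delta_8=q\prod_{m\geq1}(1-q^{2m-1})^8(1-q^{4m})^8$. We need two
results from the literature.

\begin{fact}[Conway--Sloane \cite{cslattice}]\label{fact:cs}
There are integers $a_i$, for $0\leq i\leq n/8$, such that
\[
\theta_L=\sum_ia_i\,\Delta_8^i\,\theta_3^{n-8i}\quad\text{and}\quad
\theta_S=\sum_i\frac{(-1)^ia_i}{16^i}\,\theta_4(q^2)^{8i}\,\theta_2(q)^{n-8i}.
\]
\end{fact}

\begin{fact}[Rains--Sloane \cite{rainssloane}]\label{fact:rs}
If $(n,\mu)\neq(23,3)$, then $\mu\leq2\lfloor n/24\rfloor+2$. Hence $n\geq12j$
if $j$ is even, and $n\geq12j-12$ if $j$ is odd.
\end{fact}

Put $p_i=(-1)^ia_i$, with $p_i=0$ for $i>n/8$, and $P(T)=\sum_ip_iT^i$. For
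$i\geq0$ we define
\[
F_i=D\,E^n\,O^{2n-24i},\qquad G_i=D\,E^n\,O^{24i-n},\qquad b_i=[q^i]F_i .
\]
These depend only on $n$ and $i$.

\begin{prop}\label{prop:coeff}
The polynomial $P$ has degree $k$, and for all $i\geq0$ we have
\begin{align}
p_i&=b_i+\sum_{m=\mu}^{i}(-1)^m\,r_m\,[q^{i-m}]F_i,\label{eq:first}\\
2^{n-12i}\,p_i&=\sum_{h=0}^{k-i}s_h\,[q^{k-i-h}]G_i.\label{eq:second}
\end{align}
In particular, $p_i=b_i$ for $i\leq j$.
\end{prop}

\begin{proof}
Jacobi's triple product gives $\theta_4=E^{-1}O^{-2}$ and
$\theta_2(q^{1/2})=2q^{1/8}O/E$. It follows that
\[
\frac{\Delta_8(-q)}{\theta_4(q)^8}=-X\qquad\text{and}\qquad
\frac{\theta_4(q)^8}{16\,\theta_2(q^{1/2})^8}=\frac{1}{4096\,X}.
\]
Substitute $-q$ for $q$ in the first formula of Fact~\ref{fact:cs}, and
$q^{1/2}$ for $q$ in the second. We obtain
\[
P(X)=E^nO^{2n}\,\theta_L(-q),\qquad
P\Bigl(\frac1{4096\,X}\Bigr)=2^{-n}E^nO^{-n}\sum_{h\geq0}s_h\,q^{h-k}.
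\]
Comparing orders at $q=0$ in the second identity shows $\deg P=k$. For a
nonzero integer $m$, the Laurent series $X^mD=\frac qm\frac{d}{dq}X^m$ has no
constant term, while $D$ has constant term $1$. Multiply the first identity by
$X^{-i}D$ and the second by $X^iD$. Taking constant terms gives
\eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\begin{example}
Take $n=24$, $\mu=3$ and $k=2$, as for the odd Leech lattice. We find
$b_2=[q^2](DE^{24})=48$, so $s_0=48$ by \eqref{eq:second}. Since $p_3=0$,
Formula \eqref{eq:first} gives $r_3=b_3=4096$.
\end{example}

\section{Small ranks: the positivity of the shadow}\label{sect:small}

From here until the end of Sect.~\ref{sect:proofs} we assume
$(n,\mu)\neq(23,3)$. In this section we bound the ratio $b_{j-1}/b_j$ from
above and from below.

\begin{prop}\label{prop:ratio}
Assume $j\geq1$. Then $b_j>0$ and $b_{j-1}\leq131\,b_j$. If $n\geq16j$, we even
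have $b_{j-1}\leq3.25\,b_j$.
\end{prop}

\begin{proof}
Set $w=n-12j$, so that $F_j=DE^nO^{2w}$ and $b_{j-1}=[q^j](XF_j)$.

(a) {\it The case $w\geq0$.} Write $H=E^nO^{2w}=\sum h_mq^m\succeq0$. As
$h_0=1$ and every coefficient of $D$ is positive, we have $b_j>0$.
Lemma~\ref{lem:growth}(i), with $\nu=2$ and $c=n$, gives $h_{m-2}\leq h_m/24$
for $m\leq j$. In particular,
\[
b_j\geq h_j+24h_{j-1}+24h_{j-2}\geq24h_{j-1}+48h_{j-2}.
\]
It also gives $h_{j-r}\leq\rho^{r-1}h_{j-1}$ for odd $r\geq1$, and
$h_{j-r}\leq\rho^{r-2}h_{j-2}$ for even $r\geq2$. The series $DX\succeq 0$ has
no constant term, so Lemma~\ref{lem:num}(ii) yields
\[
b_{j-1}=[q^j](DXH)\leq262\,\bigl(\sqrt{24}\,h_{j-1}+24\,h_{j-2}\bigr)
\leq131\,b_j.
\]
If $n\geq16j$, then $2w\geq8j$. Lemma~\ref{lem:growth}(ii) then applies to
$F_j$ with $c=8j$, and gives $b_{j-1}\leq X(1/8)\,b_j\leq3.25\,b_j$.

(b) {\it The case $w<0$.} By Fact~\ref{fact:rs}, $j$ is odd and $v=w+12$ lies
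in $\{0,\dots,11\}$. Write $E^n=\sum\varepsilon_mq^m$. For $m\geq 0$, the
coefficient $\varepsilon_m$ is positive if $m$ is even and zero if $m$ is odd.
As $n\geq12(j-1)$, we have $\varepsilon_{m-2}\leq\varepsilon_m/24$ for
$m\leq j-1$. Therefore
\begin{equation}\label{eq:upper}
b_{j-1}=[q^{j-1}](D\,O^{2v}E^n)\leq D(\rho)\,O(\rho)^{2v}\,\varepsilon_{j-1}
\leq8\exp(0.48\,v)\,\varepsilon_{j-1}.
\end{equation}
On the other hand, the identity $\frac qO\frac{dO}{dq}=\frac{D-1}{24}$ shows
that the coefficients of $DO^{2w}$ are
\[
u_m=\Bigl(1+\frac{12m}{w}\Bigr)\,[q^m]\prod_{i\geq1}(1-q^{2i-1})^{2|w|}.
\]
For odd $m$ both factors are $\leq0$, so $u_m\geq0$. Only odd $m$ contribute to
$b_j=\sum_mu_m\varepsilon_{j-m}$, and thus
\[
b_j\geq u_1\varepsilon_{j-1}+u_3\varepsilon_{j-3},\qquad\text{with } u_1=2v.
\]
If $1\leq v\leq11$, we get $b_j>0$ and $b_{j-1}/b_j\leq4\exp(0.48v)/v$. This
function of $v$ is convex, and it is less than $72$ at $v=1$ and at $v=11$.

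If $v=0$, then $n=12(j-1)$ and $j\geq3$. We have
$u_3=2\bigl(\binom{24}{3}+24\bigr)=4096$, so
$b_j\geq4096\,\varepsilon_{j-3}>0$. Logarithmic differentiation of $E^n$ gives
\[
(j-1)\,\varepsilon_{j-1}
=2n\sum_{r\geq1}\Bigl(\sum_{i\mid r}i\Bigr)\varepsilon_{j-1-2r}.
\]
As $\sum_{i\mid r}i\leq4^{r-1}$, we deduce
$\varepsilon_{j-1}\leq24\cdot\frac65\,\varepsilon_{j-3}$. Then
\eqref{eq:upper} gives $b_{j-1}\leq231\,\varepsilon_{j-3}\leq b_j$.
\end{proof}

Since $b_0=1$, we have $p_j=b_j\neq0$ in all cases. Hence $k\geq j$, that is
\begin{equation}\label{eq:deltapos}
\delta\geq1,
\end{equation}
which is Gaborit's inequality \eqref{eq:gaborit}. We now turn to the lower
bound for the ratio.

\begin{prop}\label{prop:shadow}
Assume $u:=24(j-1)-n>\delta$. Then $b_j\leq4096\,X(\delta/u)\,b_{j-1}$.
\end{prop}

\begin{proof}
Write $G_{j-1}=DE^nO^u=\sum\gamma_mq^m\succeq0$. We have $qG_j=XG_{j-1}$, so
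Lemma~\ref{lem:growth}(ii) with $c=u$ gives
$[q^{m-1}]G_j\leq X(\delta/u)\,\gamma_m$ for $1\leq m\leq\delta$. Apply
\eqref{eq:second} to $i=j$ and to $i=j-1$. As the $s_h$ are nonnegative,
\begin{align*}
2^{n-12j}\,b_j=\sum_{h=0}^{\delta-1}s_h\,[q^{\delta-h-1}]G_j
&\leq X(\delta/u)\sum_{h=0}^{\delta}s_h\,\gamma_{\delta-h}\\
&=X(\delta/u)\,2^{n-12j+12}\,b_{j-1}.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:small}
If $j\geq80\,000\,\delta$, then $n>23.8\,j$.
\end{cor}

\begin{proof}
Suppose $n\leq23.8j$. As $j\geq 80\,000$, we have
$u\geq0.2j-24\geq0.19j\geq15\,200\,\delta$. Proposition~\ref{prop:shadow} and
Lemma~\ref{lem:num}(iii) give
\[
u\leq4105\,\delta\,b_{j-1}/b_j.
\]
We now use Proposition~\ref{prop:ratio}. If $n\geq16j$, it yields
$u<13\,342\,\delta$, a contradiction. If $n<16j$, it yields
$u\leq537\,755\,\delta<7j$, which contradicts $u>8j-24$.
\end{proof}

\section{Large ranks: counting vectors}\label{sect:large}

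Throughout this section, except in Lemmas~\ref{lem:absolute}
and~\ref{lem:mod2}, we assume
\begin{equation}\label{eq:hyp}
j\geq80\,000\,\delta\qquad\text{and}\qquad n>23.8\,j.
\end{equation}
We will show that this is impossible. Both of our arguments use the following
bound on the first coefficients of the series $\Phi=DE^nO^{2n}$.

\begin{lemma}\label{lem:phi}
We have $\sum_{m=0}^{\delta-1}[q^m]\Phi\leq\frac12(25n/\delta)^\delta$.
\end{lemma}

\begin{proof}
Set $t=\delta/n$, so that $t<10^{-6}$. Then $D(t)\leq2$,
$\log E(t)\leq2t^2$ and $\log O(t)\leq t/(1-t)$, whence
$\Phi(t)\leq2\exp(3nt)\leq2\cdot25^\delta$. The sum in question is at most
$t^{1-\delta}\Phi(t)\leq2t\,(25/t)^\delta$.
\end{proof}

\subsection{Short vectors}\label{subsect:short}

\begin{lemma}\label{lem:absolute}
Let $L$ be any integral lattice of rank $n$ and minimum $\mu$. For $i\geq\mu$
we have $r_i\leq2\,B(n,2l+1)$, where $l=\lfloor i-\mu/2\rfloor$.
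\end{lemma}

\begin{proof}
If $x$ and $y\neq\pm x$ have norm $i$, then $x+y$ and $x-y$ have norm
$\geq\mu$, so $|x\cdot y|\leq l<i$. To each $x$ of norm $i$ attach the
homogeneous polynomial
\[
y\;\longmapsto\;(x\cdot y)\prod_{r=1}^{l}
\Bigl((x\cdot y)^2-\frac{r^2}{i}\,y\cdot y\Bigr)
\]
of degree $2l+1$. It vanishes at every vector of $L$ of norm $i$ except
$\pm x$, where it is nonzero. Choosing one $x$ in each opposite pair, we obtain
$r_i/2$ linearly independent elements of a space of dimension $B(n,2l+1)$.
\end{proof}

\begin{prop}\label{prop:middle}
Under \eqref{eq:hyp} we have $n>10^4j$.
\end{prop}

\begin{proof}
Suppose $n\leq10^4j$. Set $K=k+1=j+\delta$ and $a=2n-24K$. By \eqref{eq:hyp} we
have $n\geq23.79K$, so $0<a<2n$ and $\Phi\succeq F_K\succeq0$. We shall
estimate $b_K/B(n,K)$ in two incompatible ways.

(a) {\it Upper bound.} As $p_K=0$, Formula \eqref{eq:first} gives
\[
b_K\leq\sum_{i=\mu}^{K}r_i\,[q^{K-i}]\Phi .
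\]
In this sum $K-i\leq\delta-1$. Lemma~\ref{lem:absolute} gives
$r_i\leq2B(n,K+\delta)$, because $2K-\mu+1=K+\delta$. For $m\geq K$ we have
\[
\frac{B(n,m+1)}{B(n,m)}=\frac{n+m}{m+1}\leq\frac{2n}{K}\leq\frac n\delta .
\]
By Lemma~\ref{lem:phi} we obtain $b_K/B(n,K)\leq(5n/\delta)^{2\delta}$. The
function $x\mapsto x\log(5n/x)$ increases on $(0,n]$, and
$\delta\leq j/80\,000$. Therefore
\begin{equation}\label{eq:middleupper}
\log\frac{b_K}{B(n,K)}\leq\frac{j}{40\,000}\,\log(4\cdot10^9)<0.001\,K.
\end{equation}

(b) {\it Lower bound.} We have $F_K\succeq(1-q^2)^{-n}(1-q)^{-a}$, so
\begin{equation}\label{eq:term}
b_K\geq B(n,r)\,B(a,K-2r)\qquad\text{for }0\leq r\leq K/2.
\end{equation}
Assume first $n\geq25K$, and take $r=0$. Then
\[
\frac{b_K}{B(n,K)}\geq\prod_{i=0}^{K-1}\frac{a+i}{n+i}
\geq\Bigl(\frac{2n-23K}{n+K}\Bigr)^K\geq\Bigl(\frac{27}{26}\Bigr)^K,
\]
contrary to \eqref{eq:middleupper}.

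Assume now $23.79K\leq n<25K$, and take $r=\lfloor K/100\rfloor\geq0.0099K$. We
have $a/n\geq1-0.21/23.79>\exp(-0.009)$, hence
\[
B(a,K-2r)\geq\exp(-0.009K)\,B(n,K-2r).
\]
We also have
\[
B(n,r)\geq\Bigl(\frac nr\Bigr)^r\qquad\text{and}\qquad
\frac{B(n,K-2r)}{B(n,K)}\geq\Bigl(\frac{K-2r}{n+K}\Bigr)^{2r}.
\]
As $\lambda/(\lambda+1)^2$ decreases for $\lambda\geq1$, the bound $n/K<25$
shows that
\[
\frac nr\Bigl(\frac{K-2r}{n+K}\Bigr)^2\geq100\cdot0.98^2\cdot\frac{25}{26^2}>3.5.
\]
Inserting these estimates in \eqref{eq:term}, we find
\[
\log\frac{b_K}{B(n,K)}\geq(0.0099\log3.5-0.009)\,K>0.003\,K,
\]
which again contradicts \eqref{eq:middleupper}.
\end{proof}

\subsection{Short characteristic vectors}\label{subsect:mod2}

\begin{lemma}\label{lem:mod2}
Any unimodular lattice has at most $2^n$ characteristic vectors of norm
$<\sigma+4\mu$.
\end{lemma}

\begin{proof}
The characteristic vectors fall into $2^n$ classes modulo $4L$. Let $\xi$ and
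$\xi'=\xi+4x$ be two of them in the same class, with $x\in L$ nonzero. Their
midpoint $\eta=\xi+2x$ is characteristic, so
\[
\tfrac12(\xi\cdot\xi+\xi'\cdot\xi')=\eta\cdot\eta+4\,x\cdot x\geq\sigma+4\mu.
\]
Thus each class contains at most one vector of norm $<\sigma+4\mu$.
\end{proof}

\begin{prop}\label{prop:large}
Under \eqref{eq:hyp} we have $n<10^4j$.
\end{prop}

\begin{proof}
Suppose $\lambda:=n/j\geq10^4$. As $8(\delta-1)<4\mu$, Lemma~\ref{lem:mod2}
gives $s_0+\dots+s_{\delta-1}\leq2^n$. The coefficients of
$O^{-1}=\prod_m(1-q^{2m-1})$ are bounded in absolute value by those of $O$.
Hence the coefficients of $G_j$ are bounded in absolute value by those of
$\Phi$. Formula \eqref{eq:second} for $i=j$ and Lemma~\ref{lem:phi} now give
\[
b_j\leq4096^j\,(25n/\delta)^\delta.
\]
But $2n-24j\geq n$, so $b_j\geq B(n,j)\geq\lambda^j$. Take logarithms and use
$\delta\leq j/80\,000$, as in the proof of \eqref{eq:middleupper}. We get
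\[
\log\frac{\lambda}{4096}\leq\frac{\log(2\cdot10^6\,\lambda)}{80\,000}.
\]
This fails at $\lambda=10^4$, and the left-hand side grows faster than the
right-hand side. So it fails for all $\lambda\geq10^4$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:finite} and~\ref{thm:gap}}
\label{sect:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $\mu>80\,000\,\delta$, then $j\geq80\,000\,\delta$. By
Corollary~\ref{cor:small}, the assumption \eqref{eq:hyp} holds. But then
Propositions~\ref{prop:middle} and~\ref{prop:large} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $L$ be $s$-extremal with $\mu\geq2$. Both bounds are obvious if
$(n,\mu)=(23,3)$, so our standing assumption is harmless. We have $\delta=1$,
and Theorem~\ref{thm:gap} gives $\mu\leq80\,000$.

Suppose $n\geq24\mu$, and set $a=2n-24\mu\geq n$. As $\deg P=\mu-1$, Formula
\eqref{eq:first} for $i=\mu$ reads $r_\mu=(-1)^{\mu+1}b_\mu$. We have
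\[
DO^a\succeq\Bigl(1+\frac{24q}{1-q}\Bigr)(1-q)^{-a}.
\]
Multiplication by $E^n$ strictly increases the coefficient of $q^\mu$, since
$\mu\geq2$. Using $B(a,\mu)=\frac a\mu B(a+1,\mu-1)$, we find
\begin{align*}
b_\mu>B(a,\mu)+24\,B(a+1,\mu-1)&=\frac{2n}{\mu}\,B(a+1,\mu-1)\\
&\geq\frac{2n}{\mu}\,B(n+1,\mu-1)=2\,B(n,\mu).
\end{align*}
If $\mu$ is even, this makes $r_\mu$ negative. If $\mu$ is odd, it contradicts
Lemma~\ref{lem:absolute} for $i=\mu$, where $2l+1=\mu$. Hence $n<24\mu$.

The rank is therefore bounded, and each rank contains only finitely many
isometry classes of unimodular lattices.
\end{proof}

\section{The case of self-dual codes}\label{sect:codes}

For codes, the positivity of the shadow suffices at every length. Let $C$ be a
binary self-dual code of length $n=2N$ whose parameters are not special. Its
shadow is the set of binary words $x$ such that
$x\cdot c\equiv{\rm wt}(c)/2\bmod2$ for all $c\in C$. In this section we set
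\[
j=\frac d2-1,\quad k=\frac{N-s}{4},\quad\delta=k-j+1,\quad
X=\frac{q(1+q)^2}{(1-q)^4},\quad Y=\frac{q}{(1-q)^2},
\]
and $s_h$ denotes the number of words of weight $s+4h$ in the shadow. We have
$4\delta=n/2+8-s-2d$, so the inequality of Theorem~\ref{thm:codes} is
$d\leq2500\,\delta$.

\begin{fact}[Gleason, Conway--Sloane \cite{cscode}]
There are integers $a_i$, for $0\leq i\leq N/4$, such that the weight
enumerators of $C$ and of its shadow are
\[
\sum_ia_i(1+y^2)^{N-4i}\bigl(y^2(1-y^2)^2\bigr)^i\quad\text{and}\quad
\sum_i(-1)^ia_i\,2^{N-6i}\,y^{N-4i}(1-y^4)^{2i}.
\]
\end{fact}

\begin{fact}[Rains \cite{rainsshadow}]\label{fact:rains}
If $(n,d)$ is not special, then $d\leq4\lfloor n/24\rfloor+4$. Hence the
integer $v=N+1-6j$ is $\geq1$ if $j$ is even, and $\geq-5$ if $j$ is odd.
\end{fact}

Put $p_i=(-1)^ia_i$ and $P(T)=\sum_ip_iT^i$. Substituting $q=-y^2$ in the first
enumerator and $q=y^4$ in the second, we get
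\[
P(X)\equiv(1-q)^{-N}\bmod q^{j+1},\qquad
P\Bigl(\frac{1}{64\,Y}\Bigr)=2^{-N}\sum_{h\geq0}s_h\,q^{h-k}.
\]
So $\deg P=k$. Lagrange inversion, applied to the congruence, gives for
$1\leq i\leq j$
\begin{equation}\label{eq:codefirst}
p_i=\frac Ni\,[q^{i-1}]H_i,\qquad\text{where }
H_i=(1-q)^{-(N+1-6i)}(1-q^2)^{-2i}.
\end{equation}
Multiply the second identity by $Y^i\cdot\frac qY\frac{dY}{dq}$ and take
constant terms. This gives
\begin{equation}\label{eq:codesecond}
2^{N-6i}\,p_i=\sum_{h=0}^{k-i}s_h\,[q^{k-i-h}]G_i,\qquad\text{where }
G_i=\frac{1+q}{(1-q)^{2i+1}}.
\end{equation}

\begin{lemma}\label{lem:coderatio}
We have $p_j>0$, hence $\delta\geq1$. If $j\geq2$, then
$p_{j-1}\leq\frac{36j}{j-1}\,p_j$.
\end{lemma}

\begin{proof}
As $p_0=1$, we may assume $j\geq1$. Write $H_j=\sum h_mq^m$. Since
$qH_{j-1}=XH_j$, it suffices by \eqref{eq:codefirst} to prove $h_{j-1}>0$ and
$[q^{j-1}](XH_j)\leq36\,h_{j-1}$. Note that $X\succeq0$ and $X(1/2)=18$.

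If $v\geq1$, the sequence $(h_m)_{m\geq 0}$ is positive and nondecreasing. By
Lemma~\ref{lem:growth}(i) we have $h_{m-2}\leq h_m/4$ for $m\leq j$. Hence
$h_{j-1-r}\leq2^{1-r}h_{j-1}$ for all $r\geq0$, and
$[q^{j-1}](XH_j)\leq2X(1/2)\,h_{j-1}$.

If $v\leq0$, then $j$ is odd and $v\geq-5$. Write
$V=(1-q^2)^{-2j}=\sum\varepsilon_mq^m$. The even-degree coefficients of
$(1-q)^{|v|}$ are nonnegative, so $h_{j-1}\geq\varepsilon_{j-1}>0$. Moreover,
\[
XV=q(1-q)^{-6}(1-q^2)^{2-2j}\succeq q(1-q)^{-(v+6)}(1-q^2)^{2-2j}=XH_j.
\]
As $V$ is even and $\varepsilon_{m-2}\leq\varepsilon_m/4$ for $m\leq j$, we
conclude that $[q^{j-1}](XH_j)\leq X(1/2)\,\varepsilon_{j-1}\leq18\,h_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Suppose $d>2500\,\delta$, so that $j\geq1250\,\delta$ and
$\delta/(2j-1)\leq1/2499$. We have $qG_j=YG_{j-1}$. By
Lemma~\ref{lem:growth}(ii) with $c=2j-1$, we get
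$[q^{m-1}]G_j\leq Y(1/2499)\,[q^m]G_{j-1}$ for $1\leq m\leq\delta$. Compare
\eqref{eq:codesecond} for $i=j$ and $i=j-1$, as in
Proposition~\ref{prop:shadow}, and then apply Lemma~\ref{lem:coderatio}. We
obtain
\[
p_j\leq64\,Y(1/2499)\,p_{j-1}
\leq\frac{64\cdot36}{2496}\cdot\frac{1250}{1249}\,p_j<p_j,
\]
which is absurd. So $d\leq2500\,\delta$.

Assume now that $C$ is $s$-extremal, that is $\delta=1$. Then $d\leq2500$. If
$d=4$, we have $n\leq22$ by \cite{elkies2}, so we may assume $j\geq2$. Formula
\eqref{eq:codesecond} for $i=j$ and $i=j-1$ gives
\[
s_1=2^{N-6j}\,(64\,p_{j-1}-2j\,p_j),\qquad\text{hence}\qquad
j\,p_j\leq32\,p_{j-1}.
\]
Suppose $v\geq8(j-1)$, and set $t=(j-1)/v\leq1/8$. Then $X(t)\leq2.16\,t$. By
\eqref{eq:codefirst} and Lemma~\ref{lem:growth}(ii), applied to $H_j$ with
$c=v$, we have
\[
p_{j-1}\leq\frac{j}{j-1}\,X(t)\,p_j\leq\frac{2.16\,j}{v}\,p_j.
\]
It follows that $v\leq69$. In all cases, then,
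$v\leq\max(69,\,8j-9)\leq8j+53$. This gives
$n=2(v+6j-1)\leq28j+104=14d+76$.
\end{proof}

\end{document}
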